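# Sum-capacity of Interference Channels with a Local View: How Many Rounds Are Needed?

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a large interference network, each transmitter chooses its code knowing only the channel gains within $h$ hops of it. Running message passing for $d.5$ rounds gives $h=2d$. Aggarwal, Liu and Sabharwal showed that after 1.5 rounds, such distributed decisions cannot always attain the sum-capacity of the three-user double Z-channel. Later work treated $h\le3$ and left open which networks can be operated optimally after more rounds.

We give three results that hold for any number of users and rounds, with arbitrary gains. First, in a Z-chain or cyclic chain with more than $h$ users, the best guaranteed fraction of the sum-capacity is exactly $h/(h+1)$. Second, in any connected network, optimality requires that some transmitter know the whole state, and that every transmitter on a cycle know it. In the deterministic model these conditions are also sufficient, unless a pendant interference link shares its receiver with another interferer. An example shows that this exception is real. Third, optimality in every $K$-user network is possible exactly when $d\ge K-1$. The first and third results, and the necessary conditions, hold in both the deterministic and Gaussian models.

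## I. Introduction

Nodes in a wireless network learn its state by exchanging messages with their neighbors. If the exchange stops early, different transmitters know different parts of the state. A strategy is *universally optimal* if their separate decisions nevertheless attain the full-information sum-capacity in every state.

This notion was introduced by Aggarwal, Liu and Sabharwal [1]. Their key result, Theorem 10, is that the three-user double Z-channel has no universally optimal strategy with 1.5 rounds. They also showed that 2.5 rounds suffice for three users. For longer chains they assumed equal direct gains and equal cross gains.

Aggarwal, Avestimehr and Sabharwal [2] proved that with 1.5 rounds, the only connected networks admitting universal optimality are the one-to-many and fully connected ones. They posed the classification for $d>1$ as an open problem. In [3] they defined the normalized sum-capacity $\alpha^*(h)$, the best guaranteed fraction of the sum-capacity. They evaluated it for several families with one or two hops, and also studied three hops. We claim no novelty for chain values with $h\le3$.

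Our results are as follows.

1) *Chains*: For the $K$-user Z-chain and cyclic chain, $\alpha^*(h)=h/(h+1)$ if $h<K$, and $\alpha^*(h)=1$ otherwise (Theorem 1). Theorem 10 of [1] follows from the case $K=3$, $h=2$.
2) *General connectivities*: For every $d$ and every connectivity, we give two necessary conditions for universal optimality (Theorem 2). In the deterministic model they are sufficient whenever each cross link in a pendant tree is the only one at its receiver (Theorem 3). This answers the question of [2] for all such networks. They include every network in which each user has at least two cross links, and every network in which each receiver has at most one interferer. For these two classes we also settle the Gaussian model.
3) *Worst case*: Universal optimality in all $K$-user networks is possible if and only if $d\ge K-1$ (Theorem 4). The Z-chain has the largest diameter, yet it needs only $d=\lceil K/2\rceil$.

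We do not obtain the classification for all connectivities. Proposition 1 shows that the remaining networks need a different criterion.

Several ingredients have precedents. With full information, the one-to-many channel was analyzed level by level in [4], and the cyclic chain in [5]. A user-by-user recursion for simple Han-Kobayashi schemes on the Z-chain appears in [6]. Comparison of Gaussian and deterministic channels by rounding follows [7]. Averaging local linear programs is a standard technique in distributed computing [8], [9], as is the parity obstruction on paths [10]. Repeating a symbol so that it can be cancelled is used in [1], [3].

Section II gives the model, and Section III develops the bounds. Section IV treats chains, Section V treats general connectivities, and Section VI concludes. Longer proofs are in the appendices.

## II. Problem Formulation

### A. Channel Models

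User $u\in\{1,\dots,K\}$, with $K\ge2$, consists of a transmitter $\mathsf T_u$ and a receiver $\mathsf D_u$. The *connectivity* is a bipartite graph containing every direct link and some cross links. We write $u\to v$ for a cross link from $\mathsf T_u$ to $\mathsf D_v$. A *state* assigns an arbitrary gain, possibly zero, to each link.

In the deterministic model, the link from $\mathsf T_u$ to $\mathsf D_v$ has an integer gain $n_{uv}\ge0$, with no upper limit. Number the input bits, or *levels*, from the top. Level $t$ of $\mathsf T_u$ arrives at $\mathsf D_v$ at *height* $n_{uv}-t+1$, and is heard if this is positive. Bits at the same height are added modulo two.

In the Gaussian model, $Y_v=\sum_u g_{uv}X_u+Z_v$, with unit input powers and unit complex Gaussian noise. We set $n_{uv}=\lfloor\log_2\max(1,|g_{uv}|^2)\rfloor$. In both models $n_{uv}$ is the *strength* of the link.

The *interference graph* has the users as vertices and one edge for each cross link. Paths and cycles in it ignore directions, and two opposite links form a cycle of length two. Its *core* is what remains after repeatedly deleting users with fewer than two edges. The core is empty for a tree.

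### B. Per Node Local View

The hop distance from a node to a link is one plus the distance to the nearer end of the link. With an $h$-*local view*, $h\ge1$, transmitters know the gains within $h$ hops and receivers know those within $h+1$ hops. Thus a receiver knows everything its neighboring transmitters know. All nodes know the connectivity, except in Theorem 4.

The protocol of [1] gives $h=2d$ after $d.5$ rounds. In that case $\mathsf T_u$ knows all the links at $\mathsf D_z$ if these nodes are within distance $2d-1$, and none of them otherwise. A transmitter has a *full view* if it knows every gain.

We will use the following observation.

**(S)** Suppose $u'\ne u$, and every path from user $u'$ to user $z$ contains $u$. Then $\mathsf T_z$ and $\mathsf D_z$ are at least as far from $\mathsf T_{u'}$ as from $\mathsf T_u$.

Indeed, a route from $\mathsf T_{u'}$ to either node visits $\mathsf T_u$ or its neighbor $\mathsf D_u$ after at least one step.

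### C. Optimal Strategies

A strategy assigns to each node a sequence of encoders or decoders that depends only on its view. The error probabilities must vanish in every state as the block length $N$ grows. The strategy *achieves* $\alpha$ if, in every state,
$$\sum_u R_u\ge\alpha C_{\rm sum}-\tau .$$
Here $C_{\rm sum}$ is the full-information sum-capacity, and $\tau$ does not depend on the gains. The supremum of achievable $\alpha$ is $\alpha^*(h)$.

A strategy with $\alpha=1$ is *approximately universally optimal*. It is *universally optimal* if also $\tau=0$. Throughout, $O(1)$ denotes a quantity bounded independently of the gains as $N\to\infty$.

## III. Bounds on the Sum Capacity

### A. Outer Bounds

Fix a code of length $N$ with uniform messages $W_u$. In the deterministic model, let $NF_u(t)$ be the entropy of the top $t$ levels of $X_u$. In the Gaussian model, let
$$NF_u(t)=I(X_u;2^{t/2}X_u+Z)-I(X_u;X_u+Z).$$
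Set $F_u(t)=0$ for $t\le0$, and put $G_{uv}(k)=F_u(n_{uv})-F_u(n_{uv}-k)$.

**Lemma 1.** *We have $0\le F_u(t)-F_u(t-1)\le1$. For every integer $k\ge0$, every interferer $u$ of $v$, and distinct interferers $a,b$ of $v$,*
$$R_v\le F_v(n_{vv})+\gamma,\tag{1}$$
$$R_v\le k+F_v(n_{vv}-k)-G_{uv}(k)+\gamma,\tag{2}$$
$$R_v\le\max(n_{vv},n_{av},n_{bv})-F_a(n_{av}-k)-G_{bv}(k)+\gamma.\tag{3}$$
*Here $\gamma=\max_v H(W_v|Y_v)/N$, increased by an absolute constant in the Gaussian model.*

*Proof:* See Appendix A. ∎

Taking $k=\max(n_{vv},n_{uv})$ in (2) and using (1) for $u$ gives the Z-channel bound
$$R_u+R_v\le\max(n_{vv},n_{uv})+(n_{uu}-n_{uv})^++O(1).\tag{4}$$

### B. Level Allocations

An *allocation* assigns a mass $x_u(t)\in[0,1]$ to each level $t\le n_{uu}$ of each user. Write $|x_u|=\sum_t x_u(t)$. The *load* $L_{uv}(k)$ is the mass of those levels of $u$ that arrive at $\mathsf D_v$ at heights $1,\dots,k$. Note that $L_{uv}(k)\le k$.

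The allocation is *feasible* if every cross link $u\to v$ satisfies
$$L_{vv}(k)+L_{uv}(k)\le k\qquad\text{for all }k\ge0.\tag{5}$$
Let $V$ be the maximum of $\sum_u|x_u|$ over feasible allocations.

**Lemma 2.** *Every code yields a feasible allocation with $|x_u|\ge R_u-\gamma$ such that, on each cross link,*
$$L_{uv}(k)\le G_{uv}(k),\qquad L_{vv}(k)+G_{uv}(k)\le k.$$
*Hence $C_{\rm sum}\le V+O(1)$, and $C_{\rm sum}\le V$ in the deterministic model.*

*Proof:* Put $r_u=(R_u-\gamma)^+$ and define $x_u$ by $\sum_{t\le s}x_u(t)=\min(F_u(s),r_u)$. By (1), $|x_u|=r_u$. Since $x_u(t)\le F_u(t)-F_u(t-1)$, we have $L_{uv}\le G_{uv}$. Finally, $L_{vv}(k)=(r_v-F_v(n_{vv}-k))^+$, which is at most $k-G_{uv}(k)$ by (2). ∎

**Lemma 3.** *Suppose each receiver has at most one interferer. Let a feasible allocation be given for each state, with $x_u$ depending only on the strengths in the view of $\mathsf T_u$. Then some strategy has $R_u\ge|x_u|-O(1)$. In the deterministic model, $R_u=|x_u|$.*

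*Proof:* See Appendix B. ∎

We next optimize allocations from the leaves inward. Let $C$ be a nonempty connected set of users such that the remaining users form trees, each attached to $C$ by one edge. Each $u\notin C$ then has a parent, in the direction of $C$, and a subtree. Let $\mathsf D_{w(u)}$ be the receiver of the link joining $u$ to its parent.

**Lemma 4.** *There are vectors $x_u^*$, $u\notin C$, with loads $L^*$, having the following properties.*

*(a) Each $x_u^*$ depends only on the strengths inside the subtree of $u$ and at $\mathsf T_u$. Condition (5) holds on every link with neither end in $C$.*

*(b) For every feasible $x$ there are numbers $\Delta_v\ge0$, indexed by the children $v$ of users in $C$, such that*
$$\sum_{u\notin C}(|x_u^*|-|x_u|)\ge\sum_v\Delta_v,\qquad L^*_{v\,w(v)}(k)\le L_{v\,w(v)}(k)+\Delta_v .$$

*(c) Some optimal allocation agrees with $x^*$ outside $C$.*

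*Proof:* See Appendix C. ∎

**Corollary 1.** *If all transmitters in $C$ have a full view, there is an optimal allocation in which each $x_u$ depends only on the strengths in the view of $\mathsf T_u$.*

*Proof:* By (S), every $\mathsf T_u$ outside $C$ knows its subtree and can compute $x_u^*$. The transmitters in $C$ use the lexicographically first optimal allocation extending $x^*$. ∎

### C. Test States

Our converses use states with strengths in $\{0,n,2n\}$, where $n$ is large and even. The corresponding Gaussian gains are $0,2^{n/2},2^n$. Links that are not mentioned have gain zero. We let $N\to\infty$ first, and then $n\to\infty$.

A user is *single* if $n_{uu}=n$, *double* if $n_{uu}=2n$, and *inactive* if $n_{uu}=0$. A link in use between two single users has strength $n$. Between two double users it has strength $2n$. By (4), the two rates then sum to at most $n+O(1)$ or $2n+O(1)$, respectively.

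Levels $1,\dots,n$ form the *top lane*, and levels $n+1,\dots,2n$ form the *bottom lane*. A double user owns both lanes, and a single user owns only the top one. At a receiver, heights $1,\dots,n$ form the *low slot*, and the next $n$ heights form the *high slot*. Two owned lanes *collide* if they arrive in the same slot at the receiver of one of them.

A *lane scheme* sends symbols on lanes over one or two channel uses. Each receiver recovers its symbols by reading or subtracting the contents of its slots. For example, any collision-free set of owned lanes gives a lane scheme.

**Lemma 5.** *If at most four nonzero links meet at each receiver, a lane scheme conveys $n-O(1)$ bits per symbol in either model.*

*Proof:* The deterministic case is immediate. In the Gaussian case, put $Q=2^{n/2}$. Use independent uniform symbols with real and imaginary parts in $\{0,\dots,Q/8-1\}$. Send top symbol $s$ and bottom symbol $s'$ as $s/Q+s'/Q^2$.

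A receiver sees $QA+B+E+Z$, where $A,B$ are the slot sums and $|E|\le1$. Its output and the integer rounding of $E+Z$ determine $A$ and $B$. This rounding has entropy $O(1)$, so the desired symbols have conditional entropy $O(1)$ given the output. Random coding, with interference treated as noise, gives the claim. ∎

We can *attach* a single user $a$ to a chosen lane of a double user $c$:

- to the top lane, by $c\to a$ of strength $n$ or $a\to c$ of strength $2n$;
- to the bottom lane, by $c\to a$ of strength $2n$ or $a\to c$ of strength $n$.

Suppose $a$ is attached to the top lane and $b$ to the bottom lane. Unless the links are $a\to c$ and $c\to b$, we have
$$R_c+R_a+R_b\le2n+O(1).\tag{6}$$
To check this, omit $O(1)$ terms and use (1) together with the following bounds.

- For $c\to a$ and $c\to b$, (2) gives $R_a\le n-F_c(n)$ and $R_b\le n-F_c(2n)+F_c(n)$.
- For $c\to a$ and $b\to c$, (2) gives $R_a\le n-F_c(n)$ and $R_c\le n+F_c(n)-F_b(n)$. Here $a=b$ is allowed.
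- For $a\to c$ and $b\to c$, (3) gives $R_c\le2n-F_a(n)-F_b(n)$.

Thus two links at $c$ can always be arranged to satisfy (6), whatever their directions.

**Lemma 6.** *Let $v_1,\dots,v_l$ be a path of single users with $l$ odd, and let $\lambda\in\{0,1\}$. Suppose that the total rate $R'$ of all other users satisfies*
$$R'+\lambda(R_{v_1}+R_{v_l})\le qn+O(1),$$
*and that $C_{\rm sum}\ge pn-O(1)$, where $p=q-\lambda+(l+1)/2$. Then a strategy achieving $\alpha$ has*
$$R_{v_j}\ge n-(1-\alpha)pn-O(1)\quad\text{if }j-\lambda\text{ is odd},$$
$$R_{v_j}\le(1-\alpha)pn+O(1)\quad\text{if }j-\lambda\text{ is even}.$$

*Proof:* List $v_1,\dots,v_l$, omitting $v_j$ in the first case and writing it twice in the second. Remove the first $\lambda$ and last $\lambda$ entries. The remaining list splits into pairs of adjacent users.

Apply (4) to these pairs and add the assumed bound. Up to $O(1)$, this gives $\sum R_u-R_{v_j}\le(p-1)n$ in the first case and $\sum R_u+R_{v_j}\le pn$ in the second. Now use $\sum R_u\ge\alpha pn-O(1)$. ∎

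If all other users are inactive, the lemma applies with $\lambda=q=0$, since alternate users of the path do not collide.

## IV. $K$-user Chains

The Z-chain has the cross links $i\to i+1$ for $1\le i<K$. The cyclic chain also has $K\to1$. We begin with a converse that applies to any connectivity.

**Lemma 7.** *Let $v_1,\dots,v_m$ be a path in the interference graph. Suppose that, for some $j<m$, $\mathsf T_{v_j}$ does not know the direct gain of $v_m$, and $\mathsf T_{v_{j+1}}$ does not know that of $v_1$. Then $\alpha^*\le1-1/m$.*

*Proof:* Make the users of the path single, and consider the four states obtained by making each end active or inactive. Label a state by the parities of the numbers of active users in $\{v_1,\dots,v_j\}$ and in $\{v_{j+1},\dots,v_m\}$.

In state (odd, even), $v_j$ occupies an odd position on an active path of odd size, say $2p-1$. In state (even, odd), $v_{j+1}$ occupies an odd position on an active path of size $2p'-1$. These sizes sum to $2m-2$, so $p+p'=m$.

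In state (odd, odd), $\mathsf T_{v_j}$ has the same view as in the first state, and $\mathsf T_{v_{j+1}}$ has the same view as in the second. Lemma 6 and (4) give
$$2n-(1-\alpha)mn-O(1)\le R_{v_j}+R_{v_{j+1}}\le n+O(1).$$
Let $n\to\infty$. ∎

**Theorem 1** (Chains)**.** *For the $K$-user Z-chain and cyclic chain, in both models,*
$$\alpha^*(h)=\begin{cases}h/(h+1),&h<K,\\1,&h\ge K.\end{cases}$$
*The value is achieved, with $\tau=0$ in the deterministic model.*

*Proof:* Along the chain, the direct link of user $j+i$ is $2i$ hops from $\mathsf T_j$, and that of user $j-i$ is $2i+1$ hops away.

For the converse, let $h<K$. Apply Lemma 7 to users $1,\dots,h+1$ with $j=\lceil h/2\rceil$. The two relevant distances are $2(h+1-j)$ and $2j+1$, and both exceed $h$. Going the other way around the cyclic chain gives distances at least $2j+1$ and $2(h+1-j)$, respectively. Hence $\alpha^*\le h/(h+1)$.

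For achievability, consider a Z-chain of $l\le h$ users. Its transmitter number $\lceil l/2\rceil$ has a full view, so Corollary 1 gives a locally computable optimal allocation. With Lemmas 2 and 3, this settles the Z-chain for $K\le h$. In a cyclic chain with $K\le h$, every node has a full view.

Now let $K>h$. A *window* is a set of $h$ consecutive users, taken cyclically in the cyclic chain. In the Z-chain, take the nonempty intersections of $\{1,\dots,K\}$ with intervals of $h$ integers. Each user lies in exactly $h$ windows, and each cross link has an end in exactly $h+1$ windows.

For each window $W$, let $x^W$ be the locally computable optimal allocation of that window alone, extended by zero. Put
$$x=\frac1{h+1}\sum_W x^W .$$
For a given cross link, only $h+1$ windows contribute to the left side of (5), and each contributes at most $k$. Hence $x$ is feasible, and it is locally computable.

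An optimal allocation of the whole network restricts to a feasible allocation of each window. Therefore $\sum_u|x_u|\ge hV/(h+1)$. Lemmas 2 and 3 finish the proof. ∎

In particular, the Z-chain admits a universally optimal strategy in the deterministic model exactly when $d\ge\lceil K/2\rceil$.

## V. General Connectivities

Throughout this section, $h=2d$ with $d\ge1$. For a connected network, consider two conditions.

**(V1)** Some transmitter has a full view.

**(V2)** Every transmitter in the core has a full view.

### A. Necessary Conditions

**Theorem 2** (Unavoidable Loss)**.** *If a connected $K$-user network violates (V1) or (V2), then $\alpha^*(2d)\le1-1/(4K)$ in both models.*

*Proof:* A transmitter without a full view misses all the links at some other user's receiver.

Suppose (V1) fails. Fix a spanning tree of the interference graph. Each user selects the first edge of the tree path to a user whose direct gain it misses. There are $K$ users and $K-1$ edges, so some edge is selected from both ends. The two paths combine into a path satisfying Lemma 7. Thus $\alpha^*\le1-1/K$.

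Suppose (V2) fails, so a core transmitter $\mathsf T_u$ misses $\mathsf D_z$. We may assume that $u$ lies on a cycle $\Gamma$. Otherwise, $u$ has at least two core edges, all of them bridges. One leads away from $z$ to a part of the core containing a cycle. By (S), the transmitters on that cycle also miss $\mathsf D_z$.

We may further choose a path
$$c=w_0,w_1,\dots,w_\ell=z,\qquad\ell\ge0,$$
that meets $\Gamma$ only at a user $c\ne u$. If no such path exists, then $u$ separates $z$ from the rest of $\Gamma$. In that case (S) lets us replace $u$ by another user of $\Gamma$. We call this path the *tail*.

Write $\Gamma=(c,v_1,\dots,v_{m-1})$ and $u=v_j$. Odd $m$ is treated in Appendix D. Suppose here that $m$ is even.

Make the users $w_i$ double and the users $v_i$ single. Attach $v_1$ and $v_{m-1}$ to the two lanes of $c$ so that (6) holds. Obtain a second state by setting $n_{zz}=0$. Transmitter $\mathsf T_u$ cannot distinguish the two states.

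Let $s\in\{\ell,\ell+1\}$ be the number of active users on the tail, including $c$.

- If $s$ is even, pairing these users bounds their total rate by $sn+O(1)$. The lanes of $w_1,w_3,\dots$ and $v_1,v_3,\dots$ are collision-free. Lemma 6 applies with $\lambda=0$, $q=s$ and $p=s+m/2$.
- If $s$ is odd, pair $w_1,\dots,w_{s-1}$ and use (6). The lanes of $w_0,w_2,\dots$ and $v_2,v_4,\dots$ are collision-free. Lemma 6 applies with $\lambda=1$, $q=s+1$ and $p=s+m/2$.

One state gives the lower bound on $R_u$, and the other gives the upper bound. Hence $(1-\alpha)(2\ell+1+m)\ge1$. Since $\ell+m\le K$, the result follows. ∎

### B. Classification

**Theorem 3** (Classification)**.** *Consider a connected network in which every cross link outside the core is the only cross link at its receiver. In the deterministic model, a universally optimal strategy with $d.5$ rounds exists if and only if (V1) and (V2) hold.*

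*In the Gaussian model, the same conditions characterize approximate universal optimality if each receiver has at most one interferer, or if every user has at least two cross links.*

*Proof:* Necessity is Theorem 2. Assume (V1) and (V2).

If every user has at least two cross links, the core is the whole network. All nodes then know the state and can use capacity-achieving codes.

If each receiver has at most one interferer, let $C$ be the core. If the core is empty, let $C$ consist of the user given by (V1). Apply Corollary 1 and Lemmas 2 and 3.

The remaining deterministic case has a nonempty core whose capacity need not be known. It is proved in Appendix E. ∎

For example, if interference links come in opposite pairs, optimality requires every transmitter to learn the entire state. In a tree with links directed away from a root, it suffices for any one transmitter to learn it.

For $d=1$, Theorem 2 recovers the necessity in [2]. By (V1), some $\mathsf T_r$ is linked to every receiver. If another user $a$ has an outgoing cross link, then $a$ lies on a cycle, so $\mathsf T_a$ is also linked to every receiver. Every user then lies on a cycle, and (V2) forces full connectivity.

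### C. The Worst Case

**Theorem 4** (All $K$-user Networks)**.** *Suppose the only side information is $K$. In the deterministic model, a strategy that is universally optimal for every connectivity exists with $d.5$ rounds if and only if $d\ge K-1$. The same holds for approximate universal optimality in the Gaussian model. Necessity holds even if the connectivity is known.*

*Proof:* Add the link $K\to K-1$ to the Z-chain. User $K$ now lies on a cycle, and $\mathsf T_K$ is at distance $2K-3$ from $\mathsf D_1$. If $d\le K-2$, condition (V2) fails.

Now let $d\ge K-1$. Suppose some transmitter misses a receiver in its component. A shortest path between them has at least $2d+1\ge2K-1$ edges. It therefore contains all $2K$ nodes and, being shortest, has no chords. So the network is a Z-chain.

Each transmitter can recognize which case it is in. If it sees all $K$ receivers, or sees no transmitter at distance $2d$, it has seen its whole component. Otherwise, its component contains $d+1\ge K$ transmitters and an unseen receiver. It then knows that the network is a Z-chain, with the unseen receiver at the far end.

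For the Z-chain use Theorem 1, since $2d\ge K$. In every other case, use a capacity-achieving code on each component. ∎

### D. A Tree with Two Interferers at a Receiver

**Proposition 1.** *For every $d\ge3$, there is a tree network satisfying (V1) and (V2) with $\alpha^*(2d)\le1-1/(3d+12)$ in both models.*

*Proof:* Take the links $1\to2\to3\leftarrow4$, together with two branches
$$4\to a_1\to\cdots\to a_d,\qquad 4\to b_1\to\cdots\to b_d.$$
Transmitter $\mathsf T_4$ has a full view, while $\mathsf T_2$ misses the direct gains of $a_d$ and $b_d$.

Make users $2,3,4$ double and the others single. Attach user 1 to the top lane of user 2. Attach $a_1$ and $b_1$ to the top and bottom lanes of user 4, respectively.

Deactivate exactly one of $a_d,b_d$. In the first state, the $b$-branch has an odd number of active users. In the second state, the $a$-branch does.

Both states have $C_{\rm sum}\ge(d+4)n-O(1)$. The branches carry $d$ symbols on alternate users, starting from their last active users. Users $1,\dots,4$ each carry one more symbol, as follows.

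- In the first state, users 2 and 4 use their top lanes and user 3 its bottom lane. User 1 repeats its symbol on its bottom lane, so $\mathsf D_2$ can cancel it.
- In the second state, users 2 and 4 use their bottom lanes, and users 1 and 3 use their top lanes.

Write $t_i=F_i(n)$ and $s_i=F_i(2n)-F_i(n)$, and omit $O(1)$ terms. By (4), $R_1+R_2\le2n$.

In the first state, (1), (2) and (4) bound the total rate of user 4 and the branches by $dn+t_4$. Also, (3) gives $R_3\le2n-t_4-s_2$. Thus $\sum R_u\le(d+4)n-s_2$. Using $R_1\le n$ and $R_2\le t_2+s_2$ instead gives $\sum R_u\le(d+3)n+t_2+s_2$.

In the second state, the corresponding bounds are $dn+s_4$ and $R_3\le2n-s_4-t_2$. Thus $\sum R_u\le(d+4)n-t_2$.

The code of $\mathsf T_2$ is the same in both states. With $\eta=(1-\alpha)(d+4)n$, we obtain $s_2,t_2\le\eta$ and $s_2+t_2\ge n-\eta$. Hence $3\eta\ge n-O(1)$. ∎

## VI. Conclusions

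We determined the exact cost of a local view in chains, and the exact number of rounds needed in the worst $K$-user network. We also showed that every transmitter on a cycle must learn the whole state, while transmitters on pendant trees without shared receivers need only their own subtrees.

The classification asked for in [2] remains open when a cross link outside the core shares its receiver with another interferer. The Gaussian version of Theorem 3 for a general core with pendant trees is also not proved here.

## Appendix A: Proof of Lemma 1

For a noiseless received signal $S$, put $J(S)=H(S)/N$ in the deterministic model and $J(S)=I(S;S+Z)/N$ in the Gaussian model. Let $\sigma$ delete the lowest height in the first model, and multiply by $2^{-1/2}$ in the second.

For independent $A,B$, the quantity $N(J(A+B)-J(B))$ is the mutual information between $A$ and the output. By data processing, $J(A+B)-J(B)$ lies between $0$ and $J(A)$. It also does not increase when $\sigma$ is applied to both signals.

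Moreover,
$$J(\sigma S)\le J(S)\le J(\sigma S)+1.$$
For the Gaussian upper bound, the differential entropy of $S+Z$ is at most that of $S+\sqrt2Z$. The latter exceeds that of $\sigma S+Z$ by $N$ bits. This proves the claim about the increments of $F_u$.

Let $S_u$ be the signal of $\mathsf T_u$ at $\mathsf D_v$. The preceding bounds and the power constraint give $J(\sigma^kS_u)=F_u(n_{uv}-k)+O(1)$. Let $B$ be the sum of some interfering signals. Revealing the other interferers gives
$$R_v\le J(S_v+B)-J(B)+H(W_v|Y_v)/N.$$

Taking $B=0$ gives (1). Taking $B=S_u$ gives (2), because
$$J(S_v+S_u)\le k+J(\sigma^kS_v)+J(\sigma^kS_u).$$
For (3), take $B=S_a+S_b$. Then $J(S_v+B)\le\max(n_{vv},n_{av},n_{bv})+O(1)$, while
$$J(B)-J(S_b)\ge J(\sigma^kB)-J(\sigma^kS_b)\ge J(\sigma^kS_a)-J(\sigma^kS_b).$$
All the $O(1)$ terms here are absolute constants, and they are zero in the deterministic model. ∎

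## Appendix B: Proof of Lemma 3

*Encoding.* The strengths of the links at $\mathsf T_u$ cut its levels $1,\dots,n_{uu}$ into at most $K$ intervals $(s,s']$, called *layers*. A layer of mass $\mu$ gets an independent message and an independent random codebook with $\lceil2^{N\mu-\theta}\rceil$ words. The transmitter sends the sum of its layer codewords.

- In the deterministic model, $\theta=\sqrt N$. A codeword is zero on levels up to $s$ and uniform on all later levels, including those beyond $s'$.
- In the Gaussian model, $\theta=N\log_2(512eK^2)$. Codeword entries are independent complex Gaussians of variance $2^{-s}/(2K^2)$.

A Gaussian codeword is *typical* if its squared norm is at most $N2^{-s}/K^2$. If all its selected words are typical, the transmitter meets the power constraint. Otherwise it sends zero, an event of exponentially small probability. The rates are as claimed.

*Decoding.* A layer is heard at $\mathsf D_v$ if $s<n_{uv}$. In that case all its levels are heard, and we call $n_{uv}-s$ its height. The receiver searches for messages of its own layers and of the heard interfering layers that explain its output.

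In the deterministic model, the match must be exact. In the Gaussian model, round each gain to a point $\hat g$ of a fixed countable grid with $|g-\hat g|\le1/2$. The receiver uses these rounded gains and accepts a match within distance $4\sqrt N$.

The true messages pass this test with high probability. The noise has norm at most $\sqrt{2N}$ with high probability. The unheard layers contribute at most $\sqrt{2N}$, and rounding contributes at most $\sqrt N$.

*Errors.* Fix a nonempty set of layers on which a candidate is wrong, and let $k$ be their largest height. By (5), their total mass is at most $k$. Hence there are at most $2^{Nk-\theta}$ such candidates.

In the deterministic model, the difference between the candidate signal and the true signal is uniform on the lowest $k$ heights. It vanishes with probability $2^{-Nk}$.

In the Gaussian model, a link carrying a heard layer has $|\hat g|\ge|g|/2$. The difference therefore has independent Gaussian entries of variance at least $2^k/(4K^2)$. Confusion requires its norm to be at most $8\sqrt N$. A ball of that radius in $\mathbb C^N$ has volume at most $(64\pi e)^N$. The probability of confusion is thus at most $(256eK^22^{-k})^N$.

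Summing over the sets of layers gives at most $4^K2^{-\sqrt N}$ in the deterministic model and $4^K2^{-N}$ in the Gaussian model.

*Fixing the codebooks.* Draw codebooks for each user, each block length, and each list of strengths in that user's view. The events that a selected word is atypical or a candidate is confusable depend on the state only through strengths and rounded gains. These take countably many values.

For each value, the probabilities are summable in $N$. Consequently, for almost every choice of codebooks, the conditional probabilities tend to zero for all these values. Fix such a choice. Each receiver knows the codebooks it needs, since it knows the views of its neighbors. ∎

## Appendix C: Proof of Lemma 4

We define $x_u^*$ from the leaves inward. Once the children of $u$ are fixed, condition (5) on the links to them gives constraints
$$x_u(I)\le c_I,$$
where $I$ is an interval of levels and $c_I\ge0$. Include the bounds $x_u(t)\le1$ among these constraints.

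Put $\beta=\min(n_{uu},n_{u\,w(u)})$. Starting from zero, raise each level as far as the constraints allow, in the order
$$n_{uu},\ n_{uu}-1,\ \dots,\ \beta+1,\quad 1,\ 2,\ \dots,\ \beta.$$
The result is $x_u^*$, and (a) holds. Each level is stopped by an interval that contains it and is tight at that moment.

We claim that any $x_u$ obeying these constraints satisfies
$$x_u(A_s)\le x_u^*(A_s),\qquad A_s=[1,s]\cup(\beta,n_{uu}],\quad0\le s\le\beta.\tag{7}$$

First, $x_u((j,n_{uu}])\le x_u^*((j,n_{uu}])$ for every $j\ge\beta$, by downward induction. Indeed, if level $j+1$ is stopped by an interval $I$ ending at $j'$, then
$$x_u((j,j'])\le c_I=x_u^*((j,j']),$$
and the induction hypothesis applies to $j'$. This proves (7) for $s=0$.

For $s\ge1$, consider the intervals containing $s$ that are tight just after level $s$ is raised. Choose one, $I=[i,j]$, with smallest $i$. An interval that stopped a level $t<i$ is still tight, so it cannot contain $s$. It therefore lies in $[1,s-1]$ and was made tight by levels up to $t$. The same induction, now upward, gives $x_u([1,i))\le x_u^*([1,i))$.

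The sets $[1,i)$, $I\cap A_s$ and $(\max(j,\beta),n_{uu}]$ partition $A_s$. We have compared $x_u$ and $x_u^*$ on the first and third. On the second, $x_u(I\cap A_s)\le c_I=x_u^*(I\cap A_s)$. This proves (7).

Now take a feasible $x$, and process the users outside $C$ from the leaves inward. At user $u$, replace the current $x_u$ by $x_u^*$. By (7) with $s=\beta$, this gains a mass $\Delta_u\ge0$. Each load of $u$ at $\mathsf D_{w(u)}$ is its total mass minus its mass on some $A_s$. By (7), each such load increases by at most $\Delta_u$.

Remove mass $\Delta_u$ from the parent of $u$, starting at its lowest level heard at $\mathsf D_{w(u)}$. If it has less heard mass than this, remove all of it. Each load $L$ of the parent at that receiver becomes $(L-\Delta_u)^+$, which restores (5). Lowering the parent's masses preserves every other constraint.

The total mass never decreases, which proves (c). Omitting the removals from users in $C$ proves (b), since a user's masses can only decrease before it is processed. ∎

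## Appendix D: Proof of Theorem 2 for Odd Cycles

Use the notation of Theorem 2, with $m\ge3$ odd. A user of $\Gamma$ is a *source* if both its links on $\Gamma$ are outgoing, and a *sink* if both are incoming. Otherwise it is a *through user*. Since $m$ is odd, a through user exists.

First suppose that $z=c$ is a sink. Make all users of $\Gamma$ single, and set one or the other cross link at $\mathsf D_c$ to zero. Transmitter $\mathsf T_u$ cannot distinguish these states. Each is a path of $m$ users, and the position of $u$ changes parity. Lemma 6 gives $(1-\alpha)(m+1)\ge1$. We exclude this case from now on.

### A. The Two States

We choose a through user $y$ and an arc $P$ of $\Gamma$ from $c$ to $y$. Let $a$ be the neighbor of $c$ beyond one end of $P$, and $b$ the neighbor of $y$ beyond the other. The choices are given in the table, where directions of the tail link are relative to $c$.

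| Type of $c$ | First tail link | Choice of $y$ | Link between $y$ and $b$ | Lane of $c$ to which $a$ is attached |
|---|---|---|---|---|
| source | either, or none | any through user | $y\to b$ | top |
| sink | either | any through user | $b\to y$ | bottom |
| through | incoming, or none | $y=c$, $P=\{c\}$ | $y\to b$ | top |
| through | outgoing | $y=c$, $P=\{c\}$ | $b\to y$ | bottom |

In the first two rows, the prescribed direction determines $P$. It also ensures that $b\ne c$, so $a,b\notin P$. We allow $a=b$.

Make the users of $P$ double. Make the other users of $\Gamma$, and $w_1,\dots,w_\ell$, single. Give the link between $y$ and $b$ strength $2n$. Attach $a$ as shown, and attach $w_1$, if present, to the other lane of $c$. In every row, (6) applies to $c,a,w_1$.

If $z\ne c$, obtain the second state by setting $n_{zz}=0$. If $z=c$, lower every nonzero strength at $\mathsf D_c$ by $n$. In either case, the view of $\mathsf T_u$ is unchanged.

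In the first state, the collisions among owned lanes form a single path. When $y\to b$, its order is
$$w_\ell,\dots,w_1;\quad\text{bottom lanes of }P;\quad b,\dots,a;\quad\text{top lanes of }P,$$
with $P$ traversed from $c$ to $y$ each time. When $b\to y$, interchange top and bottom. The second state deletes the first lane of this path.

In either state, number the lanes $1,\dots,\Lambda$ along the path. Note that $\Lambda\le2K-1$.

### B. Achievability

We show that
$$C_{\rm sum}\ge(\Lambda+1)n/2-O(1).\tag{8}$$
If $\Lambda$ is odd, use the odd lanes. If $\Lambda$ is even, we send $\Lambda+1$ symbols in two channel uses.

*Case $y\to b$.* The bottom lane of $y$ has the odd index $i=\Lambda-m$, and its top lane has index $\Lambda$.

In the first use, send fresh symbols on all odd lanes and on lane $\Lambda$. The only collision is at $\mathsf D_y$, where the symbol on lane $\Lambda$ is corrupted. Receiver $\mathsf D_b$ reads this symbol in its high slot, since its other links have strength at most $n$.

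In the second use, send fresh symbols on the odd lanes before $i$ and the even lanes after $i$. Repeat the corrupted symbol on lane $i$. Lane $i-1$ is idle or absent, so $\mathsf D_y$ reads the repetition. It collides only with the lane of $b$, and $\mathsf D_b$ cancels it.

*Case $b\to y$.* The lane of $b$ has the even index $i=\Lambda-m+1$. The top and bottom lanes of $y$ have indices $i-1$ and $\Lambda$.

In the first use, send fresh symbols on the odd lanes before $i$ and the even lanes from $i$ onward. The only collision is at $\mathsf D_y$, where the symbol of $b$ corrupts lane $i-1$.

In the second use, send fresh symbols on all odd lanes. Let $b$ repeat its first symbol on its bottom lane, which it does not own. Only $\mathsf D_y$ hears this lane, since the other links at $\mathsf T_b$ have strength at most $n$. Lane $\Lambda$ is idle and $\mathsf D_y$ has no other interferer. It therefore reads the repetition and cancels the earlier collision.

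In both cases, the two uses carry $\Lambda/2+1$ and $\Lambda/2$ fresh symbols. Lemma 5 gives (8).

### C. Converse

In each state, take the following inequalities:

- bound (4) on every link of $\Gamma$ except the one joining $c$ and $a$;
- bound (4) on each tail link between active users among $w_1,\dots,w_\ell$, and the single-user bound $n+O(1)$ for the last active one;
- bound (6) for $c,a,w_1$, or bound (4) for $c,a$ if $w_1$ is absent or inactive.

Each active user occurs exactly twice. Apart from $O(1)$ terms, the right sides sum to $(\Lambda+1)n$. By (8), the total slack for a strategy achieving $\alpha$ is at most $(1-\alpha)(\Lambda+1)n+O(1)$.

Suppose for a moment that these inequalities are equalities, with no $O(1)$ terms. If $z\ne c$, the tail equations make $R_{w_1}$ equal to $n$ in one state and $0$ in the other. Thus $R_c+R_a$ equals $n$ in one state and $2n$ in the other. This also holds when $z=c$.

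The rate sums on the other $m-1$ links of $\Gamma$ agree in the two states. Since $m$ is odd, $2R_u$ is the alternating sum of the $m$ link sums. It would therefore differ by $n$ between the states.

In this calculation each inequality is used once, with coefficient $\pm1$. The actual value of $2R_u$ differs from the calculated one by at most the total slack plus $O(1)$. But $R_u$ is the same in both states. Hence
$$n\le(1-\alpha)(4K-1)n+O(1),$$
which completes the proof. ∎

## Appendix E: Proof of Theorem 3 for a General Core

We work in the deterministic model and let $C$ be the nonempty core. Users outside $C$ use $x^*$ from Lemma 4 with the random layered codes of Appendix B. By (S), these choices depend only on their views. A receiver outside $C$ that has no interferer in $C$ decodes as in Appendix B.

Fix a state and $\epsilon>0$. Choose a code of length $N_0$ for the whole network with $\sum R_u\ge C_{\rm sum}-\epsilon$ and $\gamma\le\epsilon$. Let $x$ be its allocation from Lemma 2, and take the numbers $\Delta_v$ from Lemma 4(b).

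Each $c\in C$ sends $\lfloor N/N_0\rfloor$ independent codewords of this code and is idle in the remaining uses. For now, suppose the receivers are told the values of the following independent random hash functions.

- For each $c\in C$, a hash of its message sequence. Its rate is $\Delta_v+3\epsilon$ if $\mathsf D_c$ hears a child $v$, and $3\epsilon$ otherwise.
- For each link $c\to v$ to a child, a hash of the signal of $\mathsf T_c$ at $\mathsf D_v$. Its rate is $\Delta_v+2\epsilon$.

We will remove this side information by fixing its value, an idea familiar from random binning proofs [12].

Call the top $t$ levels sent by $\mathsf T_c$ *typical* if, for every $s\le t$, the probability of their top $s$ levels lies between $2^{-N(F_c(s)+\epsilon)}$ and $2^{-N(F_c(s)-\epsilon)}$. The true signals are typical except with exponentially small probability. There are three kinds of receiver left to consider.

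*1) A core receiver with no interferer outside $C$.* Its messages and outputs are i.i.d. across blocks, with conditional entropy at most $\epsilon$ per channel use. The Slepian-Wolf theorem [11] states that a random hash of rate above this conditional entropy allows decoding with vanishing error. It applies here.

*2) A child $v$ with $c\to v$.* Its receiver searches for messages of $v$ and a typical signal of $c$ that have the correct hash and explain the output.

Fix a nonempty set of wrong layers of $v$, with largest height $k$. A matching candidate for $c$ must agree with the true signal above height $k$. There are at most $2^{N(G_{cv}(k)+2\epsilon)}$ such typical candidates. Given a candidate for $c$, the random codewords of $v$ produce a match with probability at most $2^{-Nk}$. The expected number of matches with the correct hash is therefore at most
$$2^{N(L^*_{vv}(k)-k)-\sqrt N}\left(1+2^{N(G_{cv}(k)-\Delta_v)}\right)\le2^{1-\sqrt N}.$$
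Here we used $L^*_{vv}(k)\le k$ and $L^*_{vv}(k)+G_{cv}(k)\le k+\Delta_v$, from Lemmas 2 and 4(b).

*3) A core user $c$ with $v\to c$ for a child $v$.* By hypothesis, this is its only interferer. Its receiver searches jointly for its message sequence, with the correct hash, and the heard layers of $v$.

Fix a set of wrong layers of $v$ with largest height $k$, taking $k=0$ if the set is empty. A matching candidate for $c$ must agree with the true signal above height $k$. By typicality, at most $2^{N(R_c-F_c(n_{cc}-k)+\epsilon)}$ message sequences do so. The expected number of matches with a wrong message sequence and the correct hash is at most
$$2^{N\left(R_c-F_c(n_{cc}-k)+L^*_{vc}(k)-k-\Delta_v-2\epsilon\right)}\le2^{-N\epsilon}.$$
This follows from (2) and $L^*_{vc}\le G_{vc}+\Delta_v$.

All error bounds involving the layered codebooks are summable in $N$. There are countably many states, and we take $\epsilon$ from a sequence tending to zero. As in Appendix B, we can fix the layered codebooks so that the error, averaged over the hashes, vanishes for every state and every such $\epsilon$.

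Now condition on the hash functions and their values. Each hash depends on only one user's messages. The core messages therefore remain independent, and each is uniform on its resulting bin. With probability tending to one, every selected bin has at least $2^{-N\epsilon}$ times the average bin size.

We can thus fix hash functions and values for which the error vanishes and all these size bounds hold. Use the bins as the message sets of the core users. Every node that needs these bins knows the whole state, so no side information remains. By Lemmas 2 and 4(b), the sum-rate is at least
$$\sum_{u\notin C}|x_u^*|+\sum_{c\in C}R_c-\sum_v\Delta_v-O(\epsilon)\ge C_{\rm sum}-O(\epsilon).$$

Finally, let $\epsilon$ decrease to zero sufficiently slowly with $N$, along a subsequence on which the rate vectors converge. This choice may depend on the state, because it does not affect the encoders outside $C$. The resulting strategy is universally optimal. ∎
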